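\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\B}[1]{B^{#1}_{\infty,\infty}}

\begin{document}

\title[Regularity criteria for Hall-MHD]{Low mode and single field regularity criteria for the 3D Hall-magneto-hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a regular solution $(u,b)$ of the 3D resistive Hall-MHD system can be continued as long as the modes of $\nabla u$ and $\nabla^2b$ below the dissipation wavenumbers belong to $L^1_tB^0_{\infty,\infty}$. The viscosity may vanish. This contains both the low mode criterion of Dai and the Beale--Kato--Majda type criterion of Dai and Oh, and answers two questions of the latter authors. For positive viscosity we show that the Beale--Kato--Majda condition on the electron vorticity $\nabla\times(u-\nabla\times b)$ alone prevents blow-up. We also obtain a low mode criterion on $u$ alone for any ratio of viscosity to resistivity, and a logarithmic lower bound for the low modes of a singular solution.

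\bigskip

CLASSIFICATION CODE: 76D03, 35Q35.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the incompressible resistive Hall-magneto-hydrodynamics (Hall-MHD) system on $\R^3$,
\begin{equation}\label{HMHD}
\begin{split}
u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla p&=\nu\Delta u,\\
b_t+u\cdot\nabla b-b\cdot\nabla u+\nabla\times((\nabla\times b)\times b)&=\mu\Delta b,\\
\nabla\cdot u=\nabla\cdot b&=0,
\end{split}
\end{equation}
for the velocity $u$, the magnetic field $b$ and the pressure $p$, with resistivity $\mu>0$ and viscosity $\nu\geq0$. We write $\omega=\nabla\times u$ and $j=\nabla\times b$. In terms of the electron velocity $w=u-j$, the second equation reads
\begin{equation}\label{induction}
b_t-\mu\Delta b=\nabla\times(w\times b).
\end{equation}

Local well-posedness for smooth data and a first blow-up criterion are due to Chae, Degond and Liu \cite{CDL}. Danchin and Tan \cite{DT} developed the theory in critical spaces, using $w$ as an unknown. For $\nu>0$, Chae and Lee \cite{CL} showed that a solution which is regular on $[0,T)$ continues past $T$ if each of $u$ and $\nabla b$ lies in a Prodi--Serrin class
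\begin{equation}\label{PS}
L^r(0,T;L^s),\qquad \frac2r+\frac3s\leq1,\quad 3<s\leq\infty,
\end{equation}
or if both lie in $L^2(0,T;BMO)$; see also Wan and Zhou \cite{WZ}. Building on the wavenumber splitting of Cheskidov and Shvydkoy \cite{CS}, Dai \cite{D} gave the low mode condition
\begin{equation}\label{dai}
\int_0^T\Big(\|u_{\leq \widetilde Q_1(t)}\|_{\B1}+\la_{\widetilde Q_2(t)}\|b_{\leq \widetilde Q_2(t)}\|_{\B1}\Big)\,dt<\infty .
\end{equation}
Here $\la_q=2^q$, subscripts denote Littlewood--Paley projections, and $\widetilde Q_1,\widetilde Q_2$ are the least $q\geq0$ such that, respectively, $\la_p^{-1}\|u_p\|_\infty<c_0m$ and $\la_{p-q}^\delta\|b_p\|_\infty<c_0m$ for all $p>q$, with $m=\min\{\nu,\mu\}$ and $\delta>0$. More recently, Dai and Oh \cite{DO} proved for all $\nu\geq0$ the criterion
\begin{equation}\label{daioh}
\int_0^T\big(\|\omega\|_\infty+\|\nabla(u-j)\|_\infty\big)\,dt<\infty ,
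\end{equation}
of Beale--Kato--Majda (BKM) type \cite{BKM}. They also proved the criterion $\nabla j\in L^1(0,T;L^\infty)$ for the electron MHD, that is, for \eqref{induction} with $w=-j$. They noted that \eqref{dai} and \eqref{daioh} are not comparable. They asked whether $\nabla j$ can be replaced by $\nabla\times j$, and $\nabla(u-j)$ by $\omega-\nabla\times j$. Their proof rests on a maximum principle for $|b|^2$, which requires the full gradient.

For the MHD system without the Hall term, a BKM condition on $\omega$ alone suffices \cite{CMZ,CD}. For \eqref{HMHD}, criteria on $u$ alone, such as $\nabla\omega\in L^2(0,T;BMO)$, were found in the case $\nu=\mu$ by He, Ahmad, Hayat and Zhou \cite{HAHZ} and by Ye \cite{Y}; see also Bae, Kang and Shin \cite{BKS}.

We use the dissipation wavenumbers $\la_{Q_1},\la_{Q_2}$ given by
\begin{equation}\label{Q}
\begin{split}
Q_1(t)&=\min\{q\geq0:\ \la_p^{-1}\|u_p(t)\|_\infty\leq c_0\nu\ \text{ for all }p>q\},\\
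Q_2(t)&=\min\{q\geq0:\ \|b_p(t)\|_\infty\leq c_0\mu\ \text{ for all }p>q\},
\end{split}
\end{equation}
with the convention $u_{\leq Q_1}=u$ if $\nu=0$. In the four theorems below, $c_0>0$ is a small absolute constant, $T<\infty$, and $(u,b)$ is a solution of \eqref{HMHD} which is regular on $[0,T)$.

\begin{Theorem}\label{thm1}
Let $\nu\geq0$ and $\mu>0$. If
\begin{equation}\label{crit1}
\int_0^T\Big(\|u_{\leq Q_1(t)}(t)\|_{\B1}+\|b_{\leq Q_2(t)}(t)\|_{\B2}\Big)\,dt<\infty,
\end{equation}
then $(u,b)$ extends as a regular solution beyond $T$.
\end{Theorem}

Compared with \eqref{dai}, the kernel $\la_{p-q}^\delta$ is gone, and each magnetic mode is weighted by its own frequency instead of the dissipation wavenumber. In particular $\omega,\nabla\times j\in L^1(0,T;\B0)$ is enough. The proof also covers the electron MHD, so both questions of \cite{DO} have a positive answer.

The exact counterpart of the MHD criterion would involve only the curl of the field that carries $b$. This statement is also true.

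\begin{Theorem}\label{thm2}
Let $\nu,\mu>0$. If
\begin{equation}\label{crit2}
\int_0^T\|\nabla\times(u-j)(t)\|_{\B0}\,dt<\infty,
\end{equation}
then $(u,b)$ extends as a regular solution beyond $T$.
\end{Theorem}

Thus for $\nu>0$ the first term of \eqref{daioh} can be dropped, while in the second the gradient is replaced by the curl and $L^\infty$ by $\B0$. The next result involves only $u$, and needs no relation between $\nu$ and $\mu$.

\begin{Theorem}\label{thm3}
Let $\nu,\mu>0$, and let $Q_3(t)$ be the least $q\geq0$ such that $\la_p\|u_p(t)\|_\infty\leq c_0\mu^2/(\nu+\mu)$ for all $p>q$. If
\begin{equation}\label{crit3}
\int_0^T\|u_{\leq Q_3(t)}(t)\|_{\B3}\,dt<\infty,
\end{equation}
then $(u,b)$ extends as a regular solution beyond $T$.
\end{Theorem}

Finally, if the cutoff does not depend on time, the BKM integral may even diverge logarithmically in the cutoff frequency.

\begin{Theorem}\label{thm4}
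Let $\nu,\mu>0$. If
\begin{equation}\label{crit4}
\liminf_{P\to\infty}\frac1P\int_0^T\big(\|\nabla u_{\leq P}(t)\|_\infty+\|\nabla^2b_{\leq P}(t)\|_\infty\big)\,dt<c_0,
\end{equation}
then $(u,b)$ extends as a regular solution beyond $T$.
\end{Theorem}

\begin{Remark}
Condition \eqref{crit3} has the scaling of the electron MHD, with $\omega$ in the role of $b$. This is natural, since the relation $b=-\omega$ is preserved when $\nu=\mu$. We do not decide whether a condition on $u$ alone with the Navier--Stokes scaling is sufficient, nor whether Theorems \ref{thm2}--\ref{thm4} hold for $\nu=0$.
\end{Remark}

The common difficulty is that Sobolev estimates of the Hall term cost $\|\nabla b\|_\infty^2$, which is bounded by $\|b\|_\infty\|b\|_{\B2}$ as in \cite{DO}, while none of our hypotheses gives direct control of $\|b\|_\infty$. For Theorem \ref{thm1} we follow the total excess of the blocks $\|b_q\|_\infty$ over the dissipation threshold. Together with the logarithm of the $H^3$ norm, it satisfies an Osgood inequality. For Theorem \ref{thm2} we show that $\|b\|_\infty$ is at most of order $\sqrt n$ when $\|\omega\|_\infty$ first reaches $4^n$. Reaching that level then uses up about $n^{-1/2}$ of the integral \eqref{crit2}, which cannot go on forever. For Theorem \ref{thm4} we replace Sobolev norms by the energy $\|b_t\|_2^2+\|\nabla b\|_4^4$, whose growth does not involve $\|b\|_\infty$.

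Section \ref{sec:pre} collects notation and basic estimates. In Section \ref{sec:reg} we prove the theorems and compare them with earlier criteria.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The symbols $\lesssim$ and $\sim$ hide absolute constants only. The positive constants $C,c$ may depend on $\nu,\mu,T$ and the solution, but never on $t$, on a frequency index, or on the large parameters $n$ and $P$. The $L^r$ norm is $\|\cdot\|_r$, the $L^2$ inner product is $(\cdot,\cdot)$, and $\mathbb P$ is the Leray projection.

\subsection{Littlewood-Paley decomposition}
We refer to \cite{BCD} for this material. Fix a smooth radial $\chi$, equal to $1$ for $|\xi|\leq\frac34$ and to $0$ for $|\xi|\geq1$. Let $\Delta_{-1}=\chi(D)$ and $\Delta_q=\chi(D/\la_{q+1})-\chi(D/\la_q)$ for $q\geq0$. We write $g_q=\Delta_qg$, $g_{\leq Q}=\sum_{q\leq Q}g_q$ and $g_{>Q}=g-g_{\leq Q}$. Then
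\[
\|g\|_{\B s}=\sup_{q\geq-1}\la_q^s\|g_q\|_\infty,\qquad \|g\|_{H^s}^2\sim\sum_{q\geq-1}\la_q^{2s}\|g_q\|_2^2 .
\]
We freely use Bernstein's inequality $\|\nabla^kg_q\|_r\lesssim\la_q^{k+3/s-3/r}\|g_q\|_s$ for $s\leq r$, and the equivalence $\la_q\|g_q\|_\infty\sim\|\nabla\times g_q\|_\infty$ for divergence free $g$ and $q\geq0$. For $q\geq0$, the kernel $\phi_{q,\tau}$ of $e^{\tau\Delta}\Delta_q$ satisfies
\begin{equation}\label{heat}
\begin{gathered}
\|\phi_{q,\tau}*g\|_\infty\lesssim e^{-\la_q^2\tau/2}\|g_q\|_\infty,\\
\int|\nabla\phi_{q,\tau}(y)|\,(|y|+\la_q^{-1})\,dy+\la_q^{-2}\|\nabla^2\phi_{q,\tau}\|_1\lesssim e^{-\la_q^2\tau/2}.
\end{gathered}
\end{equation}
We also record two elementary sums. For $A,B,\la>0$,
\begin{equation}\label{sums}
\sum_q\min\{A\la_q,B\la_q^{-1}\}\lesssim\sqrt{AB},\qquad
\sum_{\la_q\leq\la}\min\{A,B\la_q^2\}\lesssim A\log\Big(e+\frac{B\la^2}A\Big).
\end{equation}

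\subsection{Definition of solutions}
A solution is called regular on an interval if it is continuous there with values in $H^k$ for every $k$. If $\nu>0$, a solution that is continuous in $H^s$ for one $s>\frac52$, as in \cite{D}, is regular in this sense at positive times by parabolic smoothing. Our theorems apply to it after a shift of the initial time. The energy identity gives
\begin{equation}\label{energy}
u,b\in L^\infty(0,T;L^2),\qquad \nabla b\in L^2(0,T;L^2).
\end{equation}
In particular $\|u_q\|_\infty+\|b_q\|_\infty\leq C\la_q^{3/2}$ on $[0,T)$.

\begin{Lemma}[see \cite{CDL}]\label{le-cont}
Let $\nu\geq0$ and $\mu>0$. A solution which is regular on $[0,T)$ and bounded in $H^3$ extends as a regular solution beyond $T$.
\end{Lemma}

\subsection{Paraproduct and commutator}
Put
\[
G_q[g]=\sum_{p\leq q}\la_p\|g_p\|_\infty .
\]

\begin{Lemma}\label{le-para}
{\rm(i)} Let $\alpha_1,\alpha_2,\alpha_3$ be nonzero multi-indices of total order $k\leq8$. Then
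\[
\Big|\int\partial^{\alpha_1}g^1\,\partial^{\alpha_2}g^2\,\partial^{\alpha_3}g^3\,dx\Big|
\lesssim\sum_{\pi}\ \sum_{q\leq q'\leq q+2}G_q[g^{\pi(1)}]\,\la_q^{k-1}\|g_q^{\pi(2)}\|_2\|g_{q'}^{\pi(3)}\|_2,
\]
where $\pi$ runs over the permutations of $\{1,2,3\}$.

{\rm(ii)} For every $q$, $\ \|\Delta_q(g\otimes g)\|_\infty\lesssim\big(\sum_p\|g_p\|_\infty\big)\sup_{p\geq q-2}\|g_p\|_\infty$.
\end{Lemma}

\begin{proof}
(i) Decompose the three factors and order their indices as $p\leq q\leq q'$. The integral vanishes unless $q'\leq q+2$. Estimate the block of index $p$, which carries at least one derivative, in $L^\infty$, and the other two in $L^2$.

(ii) Let $p'\leq p$. If $\Delta_q(g_p\otimes g_{p'})\neq0$, then $p\geq q-2$, and either $p\leq p'+2$ or $p\leq q+2$. So for each $p'$ at most eight values of $p$ contribute.
\end{proof}

The next lemma expresses a commutator through increments, in the manner of \cite{CET}. For a parameter $K\geq e$ let
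\[
\Phi(g,\la)=g\log\big(e+K\la^2/g\big),\qquad g,\la>0 .
\]
Since $e+K^3x\leq K^4(1+x)$ for $x\geq0$, we have
\begin{equation}\label{Phi}
\Phi(g,\la)\leq4g\log K+K^{-2}\la^2 .
\end{equation}

\begin{Lemma}\label{le-comm}
Let $\eta>0$, and let $z,v,R$ be regular on $[t_0,t]$, with $z,v$ divergence free and
\[
z_t-\eta\Delta z=\nabla\times(v\times z)+\nabla\times(\nabla\cdot R).
\]
Assume $\la_p\|v_p(s)\|_\infty\leq C_0\min\{g(s),K\la_p^2\}$ for all $p$ and $s$. Then for $q\geq0$
\begin{equation}\label{comm1}
\|z_q(t)\|_\infty\leq\|z_q(t_0)\|_\infty+C\int_{t_0}^te^{-\eta\la_q^2(t-s)/2}\Big(\Phi(g,\la_q)\|z\|_\infty+\la_q^2\|R\|_\infty\Big)\,ds .
\end{equation}
If $R=0$, then for every $\sigma>0$
\begin{equation}\label{comm2}
\|e^{\eta\sigma\Delta}z(t)\|_\infty\leq\|z(t_0)\|_\infty+C\int_{t_0}^t\Phi\big(g,(t-s+\sigma)^{-1/2}\big)\|z\|_\infty\,ds .
\end{equation}
Here $C$ depends only on $C_0$ and $\eta$.
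\end{Lemma}

\begin{proof}
Split $v$ at an arbitrary frequency $\la>0$. By \eqref{sums},
\begin{equation}\label{modulus}
|v(x-y)-v(x)|\leq C\,\Phi(g,\la)\,(|y|+\la^{-1}).
\end{equation}
For a Schwartz function $\psi$ put $\psi^s=e^{\eta(t-s)\Delta}\psi$ and $\zeta(s)=\psi^s*z(s)$. For a constant vector $a$ we have $\nabla\times(a\times\zeta)=-a\cdot\nabla\zeta$. Therefore
\[
(\partial_s\zeta+v\cdot\nabla\zeta)(x)=\int\nabla\psi^s(y)\times\big[(v(x-y)-v(x))\times z(x-y)\big]\,dy+\psi^s*\nabla\times(\nabla\cdot R)(x).
\]
Integrate along the flow of $v$. For \eqref{comm1}, let $\psi$ be the kernel of $\Delta_q$, and use \eqref{heat} and \eqref{modulus} with $\la=\la_q$. For \eqref{comm2}, let $\psi$ be the kernel of $e^{\eta\sigma\Delta}$ and take $\la=(t-s+\sigma)^{-1/2}$, so that $\int|\nabla\psi^s|(|y|+\la^{-1})\,dy\leq C$.
\end{proof}

\subsection{Auxiliary estimates}
Let $X=e+\|\nabla^3u\|_2^2+\|\nabla^3b\|_2^2$.

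\begin{Lemma}\label{le-H3}
A regular solution satisfies
\begin{equation}\label{H3}
\begin{split}
\tfrac12X'+\nu\|\nabla^4u\|_2^2+\mu\|\nabla^4b\|_2^2\lesssim{}&\sum_qG_q[u]\,\la_q^6\big(\|u_q\|_2^2+\|b_q\|_2^2\big)\\
&+\sum_qG_q[b]\big(\la_q^5\|u_q\|_2^2+\la_q^7\|b_q\|_2^2\big).
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
Apply $\partial^\alpha$, $|\alpha|=3$, to \eqref{HMHD} and pair with $(\partial^\alpha u,\partial^\alpha b)$. The terms containing an undifferentiated factor cancel. For the Hall term this is because $(\partial^\alpha j\times b,\partial^\alpha j)=0$, and for the others because $u$ and $b$ are divergence free. What remains are integrals as in Lemma \ref{le-para}(i), of types $uuu$ and $ubb$ with $k=7$, and of type $bbb$ with $k=8$. We conclude from the monotonicity of $G_q$ in $q$ and the inequality $\la^6xy\leq\la^5x^2+\la^7y^2$.
\end{proof}

The Hall term is absent from the equation for $\Omega=\omega+b$:
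\begin{equation}\label{Omega}
\Omega_t=\nabla\times(u\times\Omega)+\nu\Delta\omega+\mu\Delta b .
\end{equation}
Hence
\begin{equation}\label{Omega2}
\frac12\frac d{dt}\|\Omega\|_2^2+\nu\|\nabla\Omega\|_2^2=(\Omega\cdot\nabla u,\Omega)+(\nu-\mu)(\nabla b,\nabla\Omega).
\end{equation}
The following is a low mode version of \cite[Theorem 1.1]{BKS}, where $u\in L^2(0,T;BMO)$ is assumed.

\begin{Lemma}\label{le-u}
Let $\nu>0$, and let $c_1$ be a sufficiently small absolute constant. If $\|u_q\|_\infty\leq c_1\nu\la_q+\la_q^{-1}f(t)$ for all $q$, with $f\in L^1(0,T)$, then
\begin{equation}\label{ureg}
\Omega\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
\end{equation}
\end{Lemma}

\begin{proof}
We may assume $f\geq1$. Let $E=e+\|\Omega\|_2^2$. By \eqref{energy},
\[
\|u\|_{H^1}^2\leq CE,\qquad \|u\|_{H^2}^2\lesssim\|\nabla\Omega\|_2^2+\|\nabla b\|_2^2+\|u\|_2^2 .
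\]
Thus $\|u_p\|_\infty\leq C\la_p^{1/2}E^{1/2}\leq c_1\nu\la_p$ for $p\geq C\log E$, and so $G_q[u]\leq2c_1\nu\la_q^2+Cf\log E$. Lemma \ref{le-para}(i) with $k=3$ gives
\[
|(\omega\cdot\nabla u,\omega)|\lesssim c_1\nu\|u\|_{H^2}^2+CfE\log E .
\]
The remaining terms of $(\Omega\cdot\nabla u,\Omega)$ contain $b$, and are bounded by a multiple of
\[
\|b\|_6\|\nabla u\|_3(\|\omega\|_2+\|b\|_2)\leq c_1\nu\|u\|_{H^2}^2+C\|\nabla b\|_2^2E .
\]
For small $c_1$, \eqref{Omega2} yields $E'+\nu\|\nabla\Omega\|_2^2\leq C(f+\|\nabla b\|_2^2)E\log E$. Gr\"onwall's inequality for $\log E$ finishes the proof.
\end{proof}

\section{Regularity criteria}\label{sec:reg}

\subsection{Proof of Theorem \ref{thm1}}
All four theorems will be reduced to the following statement.

\begin{Proposition}\label{prop}
There is an absolute constant $c_1>0$ with the following property. Let $\nu\geq0$, $\mu>0$, and let $(u,b)$ be regular on $[0,T)$. Suppose that for some $f\in L^1(0,T)$, all $q\geq-1$ and almost all $t$,
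\begin{equation}\label{H}
\|u_q(t)\|_\infty\leq c_1\nu\la_q+\la_q^{-1}f(t),\qquad \|b_q(t)\|_\infty\leq c_1\mu+\la_q^{-2}f(t).
\end{equation}
Then $(u,b)$ extends as a regular solution beyond $T$.
\end{Proposition}

By \eqref{Q} we have $\|\Delta_qu_{>Q_1}\|_\infty\lesssim c_0\nu\la_q$ and $\|\Delta_qb_{>Q_2}\|_\infty\lesssim c_0\mu$. So for small $c_0$, \eqref{H} holds with $f$ equal to the integrand in \eqref{crit1}, and Theorem \ref{thm1} follows.

\begin{proof}[Proof of Proposition \ref{prop}]
Put $\kappa=c_1\mu$. We may assume $f\geq\max\{1,\kappa\}$. Let $Q=Q(t)$ be the largest integer with $\kappa\la_Q^2\leq f(t)$. Then
\begin{equation}\label{split}
\|b_q\|_\infty<2\kappa\quad(q>Q),\qquad \la_q^2\|b_q\|_\infty\leq2f\quad(q\leq Q).
\end{equation}

\emph{Step 1. The velocity.} We claim that, with $m=\min\{\nu,\mu\}$,
\begin{equation}\label{step1}
u\in L^2(0,T;L^\infty),\qquad \la_q\|u_q\|_\infty\leq c_1m\la_q^2+Cf .
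\end{equation}
If $\nu>0$, this follows from Lemma \ref{le-u}, which gives $\la_q\|u_q\|_\infty\leq C\la_q^{3/2}$.

If $\nu=0$, only the first assertion needs a proof. Let
\[
U=\max\Big\{\kappa,\ \sup_{q\geq0}\la_q^{-1}\|u_q\|_\infty\Big\}.
\]
By \eqref{H} and \eqref{sums}, $\|u\|_\infty^2\leq CfU$. Locally in time, $U$ is the maximum of finitely many Lipschitz functions, and $\la_q^{-1}\|u_q\|_\infty<\kappa$ for $q>Q$. Now $\partial_tu_q=\Delta_q\mathbb P\nabla\cdot(b\otimes b-u\otimes u)$, and the kernel of $\la_q^{-1}\Delta_q\mathbb P\nabla\cdot$ has size $O(1)$ in $L^1$ and $O(\la_q)$ in $L^{3/2}$. Hence, almost everywhere,
\[
U'\leq\max_{0\leq q\leq Q}\la_q^{-1}\|\partial_tu_q\|_\infty\lesssim\|u\|_\infty^2+\|b_{\leq Q}\|_\infty^2+\la_Q\|b_{>Q}\|_6^2 .
\]
By \eqref{energy} and \eqref{split},
\begin{align*}
\|b_{\leq Q}\|_\infty&\leq C\sum_{q\leq Q}\big(\la_q^{3/2}\big)^{1/2}\big(f\la_q^{-2}\big)^{1/2}\leq C\sqrt f,\\
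\|b_{>Q}\|_6&\leq\sum_{q>Q}\|b_q\|_2^{1/3}(2\kappa)^{2/3}\leq C\|b\|_{H^1}^{1/3}.
\end{align*}
Since $\la_Q\leq C\sqrt f$, we get $U'\leq C(f+\|\nabla b\|_2^2)U$. So $U$ is bounded, and \eqref{step1} follows.

\emph{Step 2. The Sobolev norm.} Define
\[
L=\log X,\qquad M=e+\sum_q\|b_q\|_\infty,\qquad S=\sum_q\big(\|b_q\|_\infty-2\kappa\big)_+ .
\]
As $\la_q(\|u_q\|_\infty+\|b_q\|_\infty)\leq C\la_q^{-1/2}X^{1/2}$, the indices $q\geq CL$ contribute a bounded amount to $M$ and to every $G_p[u]$. Therefore
\begin{equation}\label{MS}
M\leq S+CL,\qquad G_q[u]\leq2c_1m\la_q^2+CfL .
\end{equation}
By \eqref{split} and \eqref{sums},
\[
G_q[b]\leq4\kappa\la_q+\sum_{p\leq Q}\min\{M\la_p,2f\la_p^{-1}\}\leq4c_1\mu\la_q+C\sqrt{fM}.
\]
So the right side of \eqref{H3} is at most an absolute multiple of
\[
c_1\nu\|\nabla^4u\|_2^2+c_1\mu\|\nabla^4b\|_2^2+CfLX+C\sqrt{fM}\,\big(X+X^{1/2}\|\nabla^4b\|_2\big).
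\]
For small $c_1$, Young's inequality gives
\begin{equation}\label{L}
L'\leq Cf\,(L+M).
\end{equation}

\emph{Step 3. The excess.} Locally in time, $S$ is a finite sum of Lipschitz functions. By \eqref{split}, $S'\leq\sum_{q\leq Q}\|\partial_tb_q\|_\infty$ almost everywhere. From
\[
b_t=\mu\Delta b+\nabla\times(u\times b)-\nabla\times\big(\nabla\cdot(b\otimes b)\big)
\]
and Lemma \ref{le-para}(ii), we obtain
\[
\|\partial_tb_q\|_\infty\lesssim M\Big(\mu\la_q^2+\la_q\|u\|_\infty+\la_q^2\sup_{p\geq q-2}\|b_p\|_\infty\Big).
\]
Summed over $q\leq Q$, the first two terms in the bracket give at most $C(f+\|u\|_\infty^2)$. For $q\leq Q$ and $p\geq q-2$, \eqref{H} gives $\la_q^2\|b_p\|_\infty\leq17f$. By \eqref{sums}, the third term therefore sums to at most
\[
\sum_{q\leq Q}\min\{17f,M\la_q^2\}\lesssim f\log(e+M/\kappa).
\]
Hence
\begin{equation}\label{S}
S'\leq C\big(f+\|u\|_\infty^2\big)M\log M .
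\end{equation}

By \eqref{MS}, \eqref{L} and \eqref{S}, the function $N=e+S+L$ satisfies
\[
N'\leq C\big(f+\|u\|_\infty^2\big)N\log N .
\]
The coefficient is integrable by \eqref{step1}. So $N$ and $X$ are bounded, and Lemma \ref{le-cont} applies.
\end{proof}

\begin{Remark}
For the electron MHD, Steps 2 and 3 with $u$ deleted bound $\|b\|_{H^3}$ under the sole assumption $\int_0^T\|b_{\leq Q_2}\|_{\B2}\,dt<\infty$.
\end{Remark}

\subsection{Proof of Theorem \ref{thm2}}
By \eqref{crit2} and \eqref{energy}, the function $f=1+\|w\|_{\B1}$ is integrable. Since $j=u-w$, for all $q$ we have
\begin{equation}\label{blocks}
\la_q\|u_q\|_\infty\leq C(1+\|\omega\|_\infty),\qquad \la_q^2\|b_q\|_\infty\leq C(f+\|\omega\|_\infty).
\end{equation}
If $\omega$ is bounded, Proposition \ref{prop} applies. Suppose it is not. For large $n$, let $t_n$ be the first time at which $\|\omega\|_\infty=4^n$, so that $t_n\uparrow T$. Set
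\[
\bar M=e+\sup_{[0,t_n]}\|b\|_\infty,\qquad \bar U=\sup_{[0,t_n]}\|u\|_{\B{-1}},\qquad K=\max\{n^6,\bar M+\bar U\}.
\]
On $[0,t_n]$ we have
\begin{equation}\label{wp}
\la_p\|w_p\|_\infty\leq C\min\{f,(\bar M+\bar U)\la_p^2\},\qquad \la_p\|u_p\|_\infty\leq C\min\{4^n,\bar U\la_p^2\}.
\end{equation}
So Lemma \ref{le-comm} applies, with constants independent of $n$, to
\[
(z,v,R,\eta,g)=(b,w,0,\mu,f)\qquad\text{and}\qquad(z,v,R,\eta,g)=(\omega,u,b\otimes b,\nu,4^n).
\]

\emph{Step 1. A crude bound.} On $[0,t_n]$, \eqref{blocks} and \eqref{sums} give $G_q[u]\leq C4^n\la_q$ and $G_q[b]\leq C\sqrt{(4^n+f)\bar M}$. Let $D=\|\nabla^4u\|_2^2+\|\nabla^4b\|_2^2$. By \eqref{H3} and Young's inequality,
\[
X'+\min\{\nu,\mu\}D\leq C(16^n+f)\bar MX .
\]
Interpolation with \eqref{energy} gives $X\leq C(1+D)^{3/4}$, so $X'\leq C(16^n\bar M)^4+Cf\bar MX$. Thus $\log X\leq CK$. Consequently there is $C_1$, independent of $n$, with
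\begin{equation}\label{crude}
\|\nabla b\|_\infty\leq e^{C_1K},\qquad \sum_{q>C_1K}\|\omega_q\|_\infty\leq1\qquad\text{on }[0,t_n].
\end{equation}

\emph{Step 2. The bound $\bar M\leq CK^{1/12}$.} Take $\sigma=e^{-2C_1K}$. Then $\|b-e^{\mu\sigma\Delta}b\|_\infty\leq C$ by \eqref{crude}. For $t_0\leq t\leq t_n$, \eqref{comm2} and \eqref{Phi} yield
\[
\|b(t)\|_\infty\leq C+\|b(t_0)\|_\infty+C_2\log K\int_{t_0}^tf\|b\|_\infty\,ds+C\bar MK^{-2}\log(1+T/\sigma),
\]
with $C_2$ independent of $t_0$ and $n$. The last term is bounded, since $\bar M\leq K$. Fix $t_0<T$ such that $C_2\int_{t_0}^Tf\,dt\leq\frac1{12}$. The solution is bounded on $[0,t_0]$, so Gr\"onwall's inequality proves the claim.

\emph{Step 3. The bound $\bar U\leq CK^{5/6}$.} For $0\leq q\leq2n$ we have
\[
\Phi(f,\la_q)\leq f\log(e+K\la_q^2)\leq CK^{1/6}f,
\]
because $f\geq1$ and $n\leq K^{1/6}$. By \eqref{comm1} on $[0,t]$ and Young's convolution inequality, the norm of $\la_qb_q$ in $L^2(0,t_n;L^\infty)$ is at most $C\bar MK^{1/6}\leq CK^{1/4}$. Summing over $q\leq 2n$,
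\[
\int_0^{t_n}\|j_{\leq2n}\|_\infty^2\,dt\leq Cn^2K^{1/2}\leq CK^{5/6}.
\]
Write $u=w_{\leq2n}+j_{\leq2n}+u_{>2n}$. By \eqref{wp} and \eqref{sums}, $\|w_{\leq2n}\|_\infty^2\leq Cf(\bar M+\bar U)$ and $\|u_{>2n}\|_\infty\leq C$. For $q\geq0$ and $t_0'\leq t\leq t_n$, Duhamel's formula gives
\[
\la_q^{-1}\|u_q(t)\|_\infty\leq\la_q^{-1}\|u_q(t_0')\|_\infty+C\int_{t_0'}^t\big(\|u\|_\infty^2+\bar M^2\big)\,ds .
\]
Therefore
\[
\bar U\leq\sup_{[0,t_0']}\|u\|_{\B{-1}}+CK^{5/6}+C_3\bar U\int_{t_0'}^Tf\,dt,
\]
with $C_3$ independent of $t_0'$ and $n$. The claim follows on fixing $t_0'$ close to $T$.

Steps 2 and 3 show that $\bar M+\bar U<K$ for large $n$. Hence
\begin{equation}\label{KM}
K=n^6,\qquad \bar M\leq C\sqrt n .
\end{equation}

\emph{Step 4. A large block of the vorticity.} For $q\geq0$ and $0\leq s\leq t_n$, \eqref{comm1} gives
\begin{equation}\label{omq}
\|\omega_q(t_n)\|_\infty\leq\|\omega_q(s)\|_\infty+C\min\{t_n-s,\la_q^{-2}\}\,16^n\log\big(e+K4^{q-n}\big)+C\bar M^2 .
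\end{equation}
By \eqref{omq} with $s=0$ and \eqref{crude}, the sum of $\|\omega_q(t_n)\|_\infty$ over $4^{q-n}>K$ is at most
\[
C4^nK^{-1}\log K+CK\bar M^2=o(4^n).
\]
Since $\|\omega_q\|_\infty\lesssim K\la_q^2$, the sum over $4^{q-n}<K^{-2}$ is at most $C4^n/K$. Only $O(\log n)$ indices remain, and $\|\omega(t_n)\|_\infty=4^n$. So there is $q=q(n)$ with
\begin{equation}\label{qn}
n^{-12}4^n\leq\la_q^2\leq n^64^n,\qquad \|\omega_q(t_n)\|_\infty\geq2c\,4^n/\log n .
\end{equation}
Using \eqref{omq} once more, we find that for large $n$
\begin{equation}\label{lower}
\|\omega_q(s)\|_\infty\geq c\,4^n/\log n\qquad\text{for } s\in I_n:=\big[t_n-4^{-n}(\log n)^{-3},\,t_n\big].
\end{equation}

\emph{Step 5. The cost of this block.} From $u=w+j$ we get $\|\omega_q\|_\infty\lesssim f+\la_q^2\|b_q\|_\infty$. By \eqref{comm1}, \eqref{Phi} and \eqref{KM}, for $t\leq t_n$,
\[
\la_q^2\|b_q(t)\|_\infty\leq C+C\sqrt n\,\log n\int_0^t\la_q^2e^{-\mu\la_q^2(t-s)/2}f(s)\,ds+C\sqrt n\,n^{-12}\la_q^2 .
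\]
Let $J_n=[t_n-n^{13}4^{-n},t_n]$. By \eqref{qn}, $\la_q^2|I_n|\leq n^6$, and $\la_q^2(t-s)\geq n/2$ if $t\in I_n$ and $s$ lies to the left of $J_n$. Integrating over $t\in I_n$ and using \eqref{lower}, we obtain
\[
c(\log n)^{-4}\leq C\sqrt n\,\log n\Big(\int_{J_n}f\,ds+e^{-\mu n/4}\Big)+Cn^{-5}.
\]
Thus, for all large $n$,
\begin{equation}\label{cost}
\int_{J_n}f\,ds\geq c\,n^{-1/2}(\log n)^{-5}.
\end{equation}

Finally, let $n_i=\lfloor i^{3/2}\rfloor$ and $k=\lfloor(n_i+n_{i+1})/2\rfloor$, with $i$ large. Both $k-n_i$ and $n_{i+1}-k$ exceed $\sqrt i/2$. By \eqref{lower}, on $I_k$ we have $\|\omega\|_\infty\geq c4^k/\log k>4^{n_i}$. So $I_k\subset(t_{n_i},t_{n_{i+1}}]$. Since $|I_k|>|J_{n_{i+1}}|$, it follows that $J_{n_{i+1}}\subset(t_{n_i},t_{n_{i+1}}]$. The intervals $J_{n_i}$ are therefore eventually disjoint, and \eqref{cost} gives
\[
\int_0^Tf\,ds\geq c\sum_{i\geq i_0}i^{-3/4}(\log i)^{-5}=\infty .
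\]
This contradiction proves Theorem \ref{thm2}. \qed

\subsection{Proof of Theorem \ref{thm3}}
Let $f$ be the integrand in \eqref{crit3}. For all $q$,
\begin{equation}\label{H3u}
\la_q\|u_q\|_\infty+\|\omega_q\|_\infty\lesssim\frac{c_0\mu^2}{\nu+\mu}+\la_q^{-2}f .
\end{equation}
So the first inequality in \eqref{H} holds with $C(1+f)$ in place of $f$, and Lemma \ref{le-u} gives \eqref{ureg}. We show that the high modes of $\Omega$ are uniformly small. Write \eqref{Omega} as
\[
\Omega_t-\mu\Delta\Omega=\nabla\times(u\times\Omega)+(\nu-\mu)\Delta\omega ,
\]
and let $V(t)=\sup_{[0,t]}\|\Omega\|_{\B0}$. Interpolating each block, we get $\|\Omega\|_{12}\lesssim\|\Omega\|_{H^1}^{1/6}V^{5/6}$. Hence
\[
\|\Delta_q\nabla\times(u\times\Omega)\|_\infty\lesssim\la_q^{7/4}\|u\|_6\|\Omega\|_{12}\leq C\la_q^{7/4}\|\Omega\|_{H^1}^{1/6}V^{5/6}.
\]
The function $\|\Omega\|_{H^1}^{1/6}$ lies in $L^{12}(0,T)$, and $e^{-\mu\la_q^2\tau/2}$ has norm $C\la_q^{-11/6}$ in $L^{12/11}(0,\infty)$. Duhamel's formula, \eqref{heat} and \eqref{H3u} now give, for $q\geq0$,
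\[
\|\Omega_q(t)\|_\infty\lesssim c_0\mu+C\la_q^{-1/12}V(t)^{5/6}+C\varepsilon_q,
\]
where
\[
\varepsilon_q=\|\Omega_q(0)\|_\infty+\sup_{t<T}\int_0^te^{-\mu\la_q^2(t-s)/2}f(s)\,ds .
\]
Since $f$ is integrable, $\varepsilon_q\to0$. We deduce first that $V\leq C+CV^{5/6}$, so $V$ is bounded. We then deduce that $\sup_t\|\Omega_q\|_\infty\lesssim c_0\mu$ for large $q$. As $b=\Omega-\omega$, for these $q$ we have $\|b_q\|_\infty\lesssim c_0\mu+\la_q^{-2}f$. The finitely many other blocks are bounded by \eqref{energy}. For small $c_0$ this is the second inequality in \eqref{H}, again with $C(1+f)$ in place of $f$, and Proposition \ref{prop} applies. \qed

\subsection{Proof of Theorem \ref{thm4}}
We use the following continuity argument twice.

\begin{Lemma}\label{le-ode}
Let $E\geq1$ be $C^1$ on $[0,T)$, and let $D,g,g_P\geq0$ with $g\in L^1(0,T)$. Suppose that for all $P\geq1$
\[
E'+D\leq(g_P+g)E+C\la_P^{-1}(D+g)E^4,
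\]
and that $\liminf_{P\to\infty}P^{-1}\int_0^Tg_P\,dt<\frac14\log2$. Then $E$ is bounded and $D\in L^1(0,T)$.
\end{Lemma}

\begin{proof}
Let $E_P=E(0)\exp\int_0^T(g_P+2g)\,dt$. By hypothesis we can choose $P$ with $CE_P^4\leq\la_P/4$. As long as $CE^4\leq\la_P/2$, we have $E'+D/2\leq(g_P+2g)E$, and hence $E\leq E_P$. By continuity this persists on $[0,T)$.
\end{proof}

Let $E=e+\|\Omega\|_2^2$. We have
\[
(\Omega\cdot\nabla u,\Omega)=(\Omega\cdot\nabla u_{\leq P},\Omega)-(\Omega\cdot\nabla\Omega,u_{>P}),\qquad \|u_{>P}\|_\infty^2\lesssim\la_P^{-1}\|\nabla\omega\|_2^2 .
\]
So \eqref{Omega2} gives
\[
E'+\nu\|\nabla\Omega\|_2^2\leq\big(2\|\nabla u_{\leq P}\|_\infty+C\|\nabla b\|_2^2\big)E+C\la_P^{-1}\big(\|\nabla\Omega\|_2^2+\|\nabla b\|_2^2\big)E .
\]
For small $c_0$, Lemma \ref{le-ode} yields \eqref{ureg}.

We turn to the magnetic field. Put $h=b_t$, and now let
\[
E=1+\|h\|_2^2+\|\nabla b\|_4^4,\qquad D=\mu\|\nabla h\|_2^2,\qquad g=1+\|u\|_{H^2}^2+\|\nabla b\|_2^2\in L^1(0,T).
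\]
We first regard the equation for $b$ as an elliptic system at a fixed time:
\[
\mu\Delta b=h-\nabla\times(u\times b)+\nabla\times(j\times b).
\]
Pair it with $\Delta b$ and with $\Delta^2b$, and use $(\partial^\alpha j\times b,\partial^\alpha j)=0$ for $|\alpha|=1,2$. This gives
\begin{align*}
\mu\|\nabla^2b\|_2&\lesssim\|h\|_2+\|u\|_6\|\nabla b\|_3+\|\nabla u\|_2\|b\|_\infty+\|\nabla b\|_4^2,\\
\mu\|\nabla^3b\|_2&\lesssim\|\nabla h\|_2+\|u\|_{H^2}\|b\|_{H^2}+\|\nabla b\|_6\|\nabla^2b\|_3 .
\end{align*}
Here $\|\nabla b\|_3+\|b\|_\infty\leq C\|\nabla^2b\|_2^{3/4}$ and $\|\nabla b\|_6\|\nabla^2b\|_3\lesssim\|\nabla^2b\|_2^{3/2}\|\nabla^3b\|_2^{1/2}$. Therefore
\begin{equation}\label{elliptic}
\|b\|_{H^2}^2\leq CE,\qquad \|\nabla b_{>P}\|_\infty^2\lesssim\la_P^{-1}\|\nabla^3b\|_2^2\leq C\la_P^{-1}(D+g)E^3 .
\end{equation}

Next, differentiate \eqref{induction} in time. Since $((\nabla\times h)\times b,\nabla\times h)=0$,
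\[
\frac12\frac d{dt}\|h\|_2^2+D=(u_t\times b+u\times h-j\times h,\nabla\times h).
\]
By \eqref{Omega},
\[
u_t=\mathbb P(u\times\Omega)+\nu\Delta u-\mu j-\nabla\times(-\Delta)^{-1}h .
\]
The first three terms are bounded in $L^2$ by $C\sqrt g$, and the last in $L^6$ by $C\|h\|_2$. Hence
\[
\|u_t\times b\|_2^2+\|u\times h\|_2^2\leq Cg\|b\|_\infty^2+C\big(\|b\|_3^2+\|u\|_\infty^2\big)\|h\|_2^2\leq CgE .
\]
Moreover $(j_{\leq P}\times h,\nabla\times h)=(h\cdot\nabla j_{\leq P},h)$, so
\begin{equation}\label{jh}
|(j\times h,\nabla\times h)|\lesssim\|\nabla^2b_{\leq P}\|_\infty E+\|\nabla b_{>P}\|_\infty E^{1/2}\|\nabla h\|_2 .
\end{equation}

The derivative $\frac d{dt}\|\nabla b\|_4^4=4(|\nabla b|^2\nabla b,\nabla h)$ obeys the same bound as \eqref{jh}. To see this, write
\[
|\nabla b|^2\nabla b=|\nabla b_{\leq P}|^2\nabla b_{\leq P}+O\big(|\nabla b_{>P}|(|\nabla b|^2+|\nabla b_{\leq P}|^2)\big),
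\]
integrate by parts in the first term, and use $\|\nabla b_{\leq P}\|_4\lesssim\|\nabla b\|_4$. Altogether, with an absolute constant $C_*$,
\[
E'+D\leq\big(C_*\|\nabla^2b_{\leq P}\|_\infty+Cg\big)E+C\|\nabla b_{>P}\|_\infty^2E .
\]
By \eqref{elliptic} and Lemma \ref{le-ode}, $E$ is bounded if $c_0$ is small. So $u$ is bounded in $H^1$ and $b$ in $H^2$. By Bernstein's inequality, \eqref{H} holds with a constant $f$, and Proposition \ref{prop} applies. \qed

\subsection{Comparison}

\begin{Lemma}\label{compare}
{\rm(i)} Condition \eqref{dai} implies \eqref{crit1}, with the same $c_0$.

{\rm(ii)} Condition \eqref{crit1} holds if $u\in L^{r}(0,T;\B{2/r-1})$ and $b\in L^{\rho}(0,T;\B{2/\rho})$ for some $r,\rho\in[1,\infty)$, with $r=1$ in the case $\nu=0$.

{\rm(iii)} Condition \eqref{crit3} holds if $u\in L^r(0,T;\B{2/r+1})$ for some $r\in[1,\infty)$.
\end{Lemma}

\begin{proof}
For (i), note that $Q_i\leq\widetilde Q_i$, and that $g_{\leq Q}=(g_{\leq\widetilde Q})_{\leq Q}$ if $Q<\widetilde Q$. Also $\|b_{\leq Q}\|_{\B2}\lesssim\la_Q\|b_{\leq Q}\|_{\B1}$.

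For (ii) and (iii), each wavenumber is the least $Q\geq0$ such that $\la_p^s\|g_p\|_\infty\leq\kappa$ for $p>Q$, with $s\in\{-1,0,1\}$ and $\kappa>0$. Let $y=\|g\|_{\B{s+2/r}}$. If $Q>0$, minimality gives $\kappa\la_Q^{2/r}\leq y$, and hence
\[
\|g_{\leq Q}\|_{\B{s+2}}\lesssim\la_Q^{2-2/r}y\leq\kappa^{1-r}y^r .
\]
If $Q=0$, the left side is bounded by \eqref{energy}. The velocity condition for $\nu=0$ is immediate.
\end{proof}

Since $L^s\subset\B{-3/s}$ and $BMO\cap L^2\subset\B0$, part (ii) contains the criteria of \cite{CL}. The case $r=\rho=1$ contains \eqref{daioh}, as well as its variant with $\omega-\nabla\times j$. Part (iii) allows $\nabla\omega$ in any of the classes \eqref{PS} or in $L^2(0,T;BMO)$, for all $\nu,\mu>0$. Theorem \ref{thm3} also applies when $\omega$ has a modulus of continuity in $x$ that is uniform in $t$, because $Q_3$ is then bounded.

By Ces\`aro summation, \eqref{crit4} follows if
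\[
\limsup_{q\to\infty}\int_0^T\big(\|\Delta_q\omega\|_\infty+\|\Delta_q(\nabla\times j)\|_\infty\big)\,dt
\]
is below an absolute constant. This is a Hall-MHD counterpart of the criteria of Planchon \cite{P} and of Chen, Miao and Zhang \cite{CMZ}.

Finally, let $y=\|\nabla u\|_\infty+\|\nabla^2b\|_\infty$. The integrand in \eqref{crit4} is at most an absolute multiple of
\[
\min\{y,C\la_P^{7/2}\}\leq CP\,\frac{y}{\log(e+y)} .
\]
If $y\leq\varepsilon/(T-t)$ near $T$, the integral of the left side is at most $3\varepsilon P+C$. If $y/\log(e+y)$ is integrable, the limit in \eqref{crit4} is zero by dominated convergence. So for $\nu>0$, a solution that blows up at $T$ satisfies both
\[
\limsup_{t\to T}\,(T-t)\,y(t)\gtrsim1\qquad\text{and}\qquad\int_0^T\frac{y(t)}{\log(e+y(t))}\,dt=\infty .
\]

\end{document}
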